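\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cU{\mathcal{U}}
\def\Rc{\mathcal{R}_c}
\def\Rd{\mathcal{R}_d}
\def\eps{\varepsilon}
\def\fs{\mathfrak{s}}
\def\sT{\mathsf{T}}
\def\sU{\mathsf{U}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\Large\bf Steady-state sensitivities of multiscale stochastic reaction networks with multistable, oscillatory or chaotic hybrid limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

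\begin{abstract}
A reaction network with both abundant and scarce species is commonly replaced by a \emph{piecewise deterministic Markov process} (PDMP). Gupta and Khammash proved that this reduction preserves parameter sensitivities on bounded time intervals. We study whether it preserves them at steady state. We assume that the PDMP has unique long-run statistics, that its vector fields satisfy a transversality condition, and that the network is kept away from extinction. We prove that stationary expectations of the original network then have a complete expansion in powers of the inverse system size $1/N$, and that this expansion can be differentiated any number of times in the parameter. In particular the steady-state sensitivities of the PDMP exist, and those of the network converge to them at rate $1/N$. No contraction, mixing rate, ellipticity or lower bound on the switching rates is assumed. The result applies to multistable gene networks with arbitrarily slow promoters. It also applies to the chemical master equation near a limit cycle or a hyperbolic strange attractor, where the limiting sensitivity is Ruelle's linear response. A mass-action example shows that the sensitivities can blow up when transversality fails.
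\end{abstract}

\section{Introduction}\label{sec:intro}

The species in a cell differ in abundance by many orders of magnitude. A gene may be present in one copy while its product is present in thousands. A continuous-time Markov chain (CTMC) describes such a system faithfully, but most of its jumps make very small changes to the abundant species. If $N$ denotes the scale of these species, then as $N\to\infty$ their concentrations follow ordinary differential equations whose right-hand sides are switched at random by the scarce species \cite{CDMR,KK}. The limit is a \emph{piecewise deterministic Markov process} (PDMP), and it is much cheaper to simulate than the chain.

A reduced model is often used to predict how an output responds to a change in a parameter $\theta$. This requires convergence of $\theta$-derivatives, which does not follow from convergence of the processes. Gupta and Khammash \cite{GK19} proved it for outputs observed at a fixed time $T$, and they gave a formula with which the PDMP sensitivity can be estimated. They had earlier treated the quasi-stationary reduction \cite{GK14}; see also \cite{HNPV}.

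Many questions about cells concern the steady state rather than a fixed time \cite{DGK}, and there the situation is different. If the flows have unstable directions, as they do in every bistable switch, finite-time estimates deteriorate exponentially in $T$. Molecular noise of size $N^{-1/2}$ can become macroscopic in a time of order $\log N$, so at stationarity the chain need not follow any trajectory of its limit. Moreover, when the switching is slow compared with the instability, the solution of the Poisson equation of the PDMP may be only H\"older continuous. One then cannot compare generators in the usual way, and it is not even clear that the PDMP has a steady-state sensitivity.

The closest earlier results concern settings without some of these features. Steady-state expansions in $1/N$ are known for population models whose limit has a single exponentially stable equilibrium \cite{GBT}. For PDMPs there are criteria for uniqueness of the stationary distribution \cite{BH,BLMZ} and for its continuity in the jump rate \cite{CHHW}. The general linear response theory of \cite{HM} asks for a spectral gap in a norm that controls derivatives. Linear response can fail even for random maps that contract on average \cite{Fu}. For deterministic hyperbolic systems, the Sinai--Ruelle--Bowen (SRB) measure is differentiable in the parameter \cite{Ruelle,BL} and is stable under several classes of small noise \cite{Kifer,GL,DZ}. The noise of a reaction network is lattice-valued, state-dependent and possibly degenerate. We are not aware of an earlier convergence theorem for its steady-state sensitivities when the limit is chaotic, or switches slowly between multistable flows.

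This paper proves such a theorem. Its main hypothesis is a transversality condition on the vector fields, in which the switching rates do not appear. Under this condition, qualitative ergodicity of the PDMP at a single parameter value yields an expansion
\[
\pi^N_\theta(f)\sim \pi_\theta(f)+\frac{c_1(\theta)}{N}+\frac{c_2(\theta)}{N^2}+\cdots
\]
of the stationary expectations of the chain, valid together with all $\theta$-derivatives (Theorem \ref{thm:main}). The limiting sensitivity can be obtained from finite-time PDMP sensitivities (Theorem \ref{thm:horizon}), so the estimators of \cite{GK19} apply to it.

The proof has three parts. We first replace the lattice noise by a smooth signed noise, at a negligible cost. We then integrate by parts on the space of trajectories, which bounds derivatives by a power of the time horizon instead of an exponential. Finally we use these bounds on a sequence of spatial scales to turn qualitative ergodicity into rapid loss of memory for the chain itself.

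Several ingredients come from earlier work. The transversality condition adapts to switched flows Ma\~n\'e's cotangent characterization of Axiom A with strong transversality \cite{Mane}. The direction in which we integrate by parts is the least squares shadowing direction of Wang, Hu and Blonigan \cite{WHB}. Shadowing is combined with integration by parts on unstable manifolds in \cite{Ni}, and differentiation with respect to jump times goes back at least to \cite{CP}.

Section \ref{sec:prelim} introduces the model and Section \ref{sec:main} states the results. Section \ref{sec:examples} verifies the hypotheses for three classes of networks and gives the counterexample. Section \ref{sec:concl} lists what remains open. The two theorems are proved in the Appendix.

\section*{Notation}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, and $B^*$ for the transpose of $B$. The integral of a function $g$ against a measure or density $\mu$ is $\mu(g)$ or $\langle\mu,g\rangle$. For functions of $(x,u)$, the symbol $\partial^\alpha$ denotes a derivative in $x$. The class $C_b^\infty$ consists of the bounded functions with bounded derivatives of every order. Constants $C$ may change from line to line and never depend on $N$.

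\section{Preliminaries}\label{sec:prelim}

\subsection{The multiscale model}

The state of the network is a pair $(x,u)$. The vector $x\in\R^d$ lists the copy-numbers of the abundant species divided by $N$, after redundant coordinates have been removed by conservation laws. The state $u$ of the scarce species lies in a finite set $\cU$. The reactions are divided into a set $\Rc$ of \emph{continuous} reactions and a set $\Rd$ of \emph{discrete} reactions. The CTMC $Z^N_\theta$ has generator
\begin{align}
\mathbb{A}^N_\theta g(x,u)={}&\sum_{k\in\Rc}N\lambda_k(x,u,\theta,N^{-1})\big[g(x+\zeta_k/N,u)-g(x,u)\big]\notag\\
&+\sum_{k\in\Rd}\lambda_k(x,u,\theta,N^{-1})\big[g(x+\zeta_k/N,u+\zeta'_k)-g(x,u)\big].\label{eq:genN}
\end{align}
This is the scaling of \cite{KK,GK19} with abundance factors $0$ and $1$. The last argument of $\lambda_k$ accounts for the falling factorials in mass-action kinetics.

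We need the form \eqref{eq:genN} only for $x$ in a neighborhood of a compact set $K$ specified below. Elsewhere the rates may be different. For instance, an open network may be truncated at a large concentration. We denote the state space by $E_N$.

\subsection{The PDMP limit}

As $N\to\infty$ the chain converges on bounded time intervals to the PDMP $Z_\theta$ with generator
\[
\mathbb{A}_\theta g(x,u)=\langle F_u(x,\theta),\nabla g(x,u)\rangle+\sum_{k\in\Rd}\lambda_k(x,u,\theta,0)\big[g(x,u+\zeta'_k)-g(x,u)\big],
\]
where $F_u(x,\theta)=\sum_{k\in\Rc}\lambda_k(x,u,\theta,0)\zeta_k$. If $\cU$ has one element, this is the deterministic rate equation. We fix a reference value $\theta_0$ and abbreviate $F_u(x)=F_u(x,\theta_0)$.

\subsection{Relaxed trajectories and abnormal covectors}

Limits of PDMP paths may switch infinitely fast, so we allow mixtures of the vector fields. A \emph{relaxed trajectory} consists of measurable weights $\omega_u(t)\ge0$ with $\sum_u\omega_u(t)=1$ and a solution of
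\[
\dot x=\sum_{u\in\cU}\omega_u(t)F_u(x).
\]
An \emph{abnormal covector} along it is an absolutely continuous function $\xi(t)\in\R^d$ such that, for almost every $t$,
\begin{equation}\label{eq:abnormal}
\dot\xi=-\sum_{u\in\cU}\omega_u(t)DF_u(x)^*\xi
\qquad\text{and}\qquad
\omega_u(t)\langle\xi,F_u(x)\rangle=0\quad\text{for all }u.
\end{equation}
The name is taken from control theory. Such a covector measures a displacement that cannot be produced, to first order, by changing the times spent in the discrete states.

\section{Main Results}\label{sec:main}

\begin{assumption}\label{assmp}\leavevmode
\begin{itemize}
\item[(A)] \emph{Trapping region.} There are compact sets $K\subset\R^d$ and $K_0\subset\operatorname{int}K$ and a time $t_0>0$ such that every relaxed trajectory starting in $K$ stays in $K$, and lies in $K_0$ for $t\ge t_0$. On a neighborhood of $K\times\{\theta_0\}\times\{0\}$, each function $\lambda_k(\cdot,u,\cdot,\cdot)$ is $C^\infty$ and is either identically zero or strictly positive.
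\item[(B)] \emph{No other traps.} There is a constant $p_0$ such that the following holds for large $N$ and for $\theta$ near $\theta_0$. The set $E_N$ does not depend on $\theta$ and has at most $N^{p_0}$ elements. The chain has a unique stationary distribution $\pi^N_\theta$. From every state it reaches $K\times\cU$ in mean time at most $N^{p_0}$. Every transition rate $q$ is smooth in $\theta$ and satisfies $|\partial_\theta^jq|\le C_jq$ for all $j$.
\item[(C)] \emph{Ergodicity of the limit.} There is a probability measure $\pi_{\theta_0}$ such that
\[
\lim_{T\to\infty}\frac1T\int_0^T\E\, g(Z_{\theta_0}(t))\,dt=\pi_{\theta_0}(g)
\]
for every continuous $g$ and every initial law with a density on $(\operatorname{int}K)\times\cU$.
\item[(D)] \emph{Transversality.} Along a relaxed trajectory that stays in $K$ for all $t\in\R$, the only abnormal covector bounded on $\R$ is zero.
\end{itemize}
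\end{assumption}

For mass-action and Hill kinetics, the second part of (A) holds as soon as all abundant species have positive concentration on $K$. Part (B) plays the role of the compactness assumption in \cite{GK19}, and it also excludes absorption on the boundary. It says nothing about the mixing time of the chain.

Part (C) involves no rate of convergence. It holds whenever the PDMP has only one stationary distribution on $K\times\cU$. A sufficient condition is proved in \cite{BLMZ} (see also \cite{BH}): the discrete transitions are irreducible, and the Lie algebra generated by the $F_u$ spans $\R^d$ at some point that switched trajectories can approach from every point of $K$. We call this the \emph{bracket condition}.

Part (D) is the essential hypothesis. Roughly speaking, it forbids a direction in which the past concentrates probability, the future separates trajectories, and the random jump times provide no smoothing. It holds trivially if the linearized flows contract uniformly, but it allows unstable equilibria, periodic orbits and chaos.

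The quantity of interest is the steady-state sensitivity
\[
S^N_\theta(f)=\frac{\partial}{\partial\theta}\pi^N_\theta(f).
\]

\begin{theorem}[Convergence of steady-state sensitivities]\label{thm:main}
Under Assumption \ref{assmp} there is a compact interval $\Theta$, containing $\theta_0$ in its interior, with the following properties. For each $\theta\in\Theta$ the PDMP $Z_\theta$ has a stationary distribution $\pi_\theta$ with property (C). For each $f\in C_b^\infty$ there are functions $c_0,c_1,\ldots\in C^\infty(\Theta)$, with $c_0(\theta)=\pi_\theta(f)$, such that for all $j\ge0$ and $M\ge1$
\begin{equation}\label{eq:expansion}
\sup_{\theta\in\Theta}\left|\frac{\partial^j}{\partial\theta^j}\Big(\pi^N_\theta(f)-\sum_{i=0}^{M-1}\frac{c_i(\theta)}{N^i}\Big)\right|=O(N^{-M}).
\end{equation}
In particular the PDMP sensitivity $\widehat S_\theta(f)=\partial_\theta\pi_\theta(f)$ exists, and
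\[
\sup_{\theta\in\Theta}\big|S^N_\theta(f)-\widehat S_\theta(f)\big|=O(N^{-1}).
\]
\end{theorem}

The rate $1/N$ cannot be improved. For production at rate $N\theta$, unit degradation and $f(x)=x^2$ on $K$, one has $c_0(\theta)=\theta^2$ and $c_1(\theta)=\theta$.

Our second result relates $\widehat S_\theta(f)$ to finite-time sensitivities. A fixed horizon is unsuitable, because an oscillator never forgets its phase. We therefore fix a $C^\infty$ probability density $\fs$ on $\R$ with support in $[1/2,1]$. Let $T_n$ be the sum of $n$ independent samples from $\fs$, independent of the process.

\begin{theorem}[Approximation by finite horizons]\label{thm:horizon}
Under Assumption \ref{assmp}, the interval $\Theta$ can be chosen so that the following also holds. Let $Z_\theta(0)$ have a fixed smooth density supported in $K\times\cU$. Then for all $f\in C_b^\infty$ and $M\ge1$
\[
\sup_{\theta\in\Theta}\left|\frac{\partial}{\partial\theta}\E f(Z_\theta(T_n))-\widehat S_\theta(f)\right|=O(n^{-M}).
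\]
\end{theorem}

The derivative on the left is the finite-time PDMP sensitivity studied in \cite{GK19}, averaged over the initial state and the horizon. By the two theorems, it approximates the steady-state sensitivity of the original network with bias $O(N^{-1}+n^{-M})$.

\section{Examples}\label{sec:examples}

\subsection{Oscillators and chaotic networks}

Suppose that there are no scarce species and that the kinetics are mass-action. Let the rate equation $\dot x=F(x)$ have a transitive hyperbolic attractor $\Omega$ on which all concentrations are positive. It may be an equilibrium, a limit cycle or a strange attractor. A small trapping neighborhood $K$ of $\Omega$ satisfies (A). By the theorem of Bowen and Ruelle \cite{BR}, time averages along Lebesgue-almost every orbit in $K$ converge to the SRB measure. This gives (C).

An orbit that stays in $K$ for all time lies in $\Omega$. For an abnormal covector $\xi$ and a solution $v$ of the linearized equation, $\langle\xi(t),v(t)\rangle$ is constant. If $\xi$ is bounded, it is therefore orthogonal to the stable and unstable subspaces. It is also orthogonal to $F$, so it vanishes. This proves (D).

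Hence, whenever (B) holds, \emph{the stationary distribution of the chemical master equation converges to the SRB measure with a complete expansion in $1/N$, and its sensitivities converge to the derivative of the SRB measure}. That derivative is the linear response computed in \cite{Ruelle}. For a closed network, the hitting-time requirement in (B) follows from the law of large numbers if all solutions of the rate equation, including those starting on the boundary, enter $K$ within a bounded time.

\subsection{One abundant species}\label{sec:oned}

Let $d=1$. Suppose that all zeros of the $F_u$ in $K$ are simple, and that no stable zero of one field is an unstable zero of another. Then (D) holds.

Indeed, a nonzero solution $\xi$ of \eqref{eq:abnormal} never vanishes, so $\omega_uF_u(x)=0$ for every $u$. Thus $x$ is constant, and only fields that vanish at $x$ have positive weight. Their slopes at $x$ are nonzero and have one sign. Hence $\xi$ grows exponentially in one direction of time.

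This covers bistable self-activating genes with leaky expression, with any number of promoter states and arbitrarily slow switching.

\subsection{Multistable networks with positive feedback}

\begin{proposition}
Suppose that the following conditions hold on $K$.
\begin{itemize}
\item[(i)] The off-diagonal entries of each $DF_u$ are nonnegative, and those on the edges of a fixed strongly connected graph are positive.
\item[(ii)] The two largest eigenvalues of $DF_u+DF_u^*$ have a negative sum.
\item[(iii)] For each pair $u,v$, either $F_u\equiv F_v$, or $F_u(x)-F_v(x)$ is a nonzero element of $\mathcal{C}=\R^d_+\cup(-\R^d_+)$ for every $x$.
\item[(iv)] All equilibria of all the $F_u$ are hyperbolic.
\end{itemize}
Then (D) holds.
\end{proposition}

\begin{proof}
Let $\Phi(t,s)$, $t>s$, be the linearized flow along a relaxed trajectory that stays in $K$. By (i) its entries are positive, so its leading singular vectors can be chosen nonnegative. Condition (ii) is preserved by convex combinations and implies that areas contract exponentially. Therefore the second singular value of $\Phi(t,s)$ tends to zero as $t-s\to\infty$. It follows that the images of bounded vectors under $\Phi(t,s)$ and $\Phi(t,s)^*$ approach the closed set $\mathcal C$.

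Let $\xi\neq0$ be a bounded abnormal covector. From $\xi(s)=\Phi(t,s)^*\xi(t)$ we get $\xi(s)\in\mathcal C$ for all $s$. The same identity then shows that no entry of $\xi(s)$ vanishes. The closed sets $\{t:\langle\xi(t),F_u(x(t))\rangle=0\}$ cover $\R$, and by (iii) they are disjoint for distinct fields. Since $\R$ is connected, the trajectory uses a single field $F_u$.

Letting $s\to-\infty$ in $F_u(x(0))=\Phi(0,s)F_u(x(s))$ gives $F_u(x(0))\in\mathcal C$. This vector is orthogonal to $\xi(0)$, so it is zero. The trajectory is thus a hyperbolic equilibrium, where the adjoint equation has no nonzero bounded solution.
\end{proof}

For example, consider a toggle switch in which one promoter has several activity levels $\alpha_u>0$:
\[
\dot x_1=\alpha_u\,g_1(x_2)-x_1,\qquad \dot x_2=g_2(x_1)-x_2.
\]
Here $g_1,g_2$ are decreasing Hill functions, $\theta$ is a rate constant, the promoter transitions are irreducible, and the network is truncated at a large concentration. Parts (A) and (B) hold with $K$ a rectangle, because production rates lie between positive constants and degradation is linear. After reversing the sign of $x_2$, conditions (i)--(iii) hold. The fields $F_u-F_v$ and $[F_u,F_v]$ span the plane when $\alpha_u\ne\alpha_v$. So the bracket condition holds if the levels are not all equal and one of them gives a globally attracting equilibrium. The other levels may be bistable. Theorem \ref{thm:main} then applies at all promoter switching rates, provided that the equilibria are hyperbolic.

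\subsection{A network whose sensitivities blow up}\label{sec:counter}

Let a promoter move from each of three states to each other state at rate $1/12$. In state 1 a species $X$ undergoes the Schl\"ogl reactions $\emptyset\rightleftharpoons X$ and $2X\rightleftharpoons3X$. In states 2 and 3 it undergoes only $\emptyset\rightleftharpoons X$. Choose the mass-action constants so that
\[
F_1=\theta-(x-1)(x-2)(x-3),\qquad F_2=\theta+2-x,\qquad F_3=\theta+1-x,
\]
and suppress production at $x=4$. Take $\theta_0=0$, $K=[1/2,7/2]$, and $f(x,u)=x$ on $[0,4]$.

Outside $K$ the drift points uniformly towards $K$, and (A) and (B) hold. For small $\theta$ the bracket condition holds at $x=1+\theta$. Hence the PDMP has a unique stationary distribution $\pi_\theta$, and (C) holds. Limit points of $\pi^N_\theta$ are stationary for the PDMP, so $\pi^N_\theta(f)\to\pi_\theta(f)$. All equilibria are hyperbolic. However, (D) fails. The trajectory $x\equiv2$, with $u=2$ for $t<0$ and $u=1$ for $t>0$, carries the covector $\xi(t)=e^{-|t|}$.

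\begin{proposition}
For this network $\theta\mapsto\pi_\theta(f)$ is not differentiable at $0$, and for every small $\theta_1>0$
\[
\lim_{N\to\infty}\ \sup_{|\theta|\le\theta_1}S^N_\theta(f)=+\infty.
\]
\end{proposition}

\begin{proof}
Let $\theta>0$ be small. Drive the PDMPs with parameters $\pm\theta$ by the same promoter path. Their concentrations remain ordered, so there is a stationary coupling with $x^+\ge x^-$. Put $t=\log(4/\theta)$. Consider the event that the promoter is in state 2 at time $-3t-1$, jumps to state 1 during $[-2t-1,-2t]$, and makes no other jump up to time $0$. Its probability is a constant multiple of $e^{-t/2}$, and hence of $\sqrt\theta$.

On this event the promoter spends at least time $t$ in state 2, so $x^-<2<x^+$ at the jump. Afterwards $x^-$ stays below $2$. The variable $z=x^+-2$ satisfies $\dot z=z-z^3+\theta\ge z/2+\theta$ while $0\le z\le1/2$, so $z\ge1/2$ at time $0$. Therefore
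\[
\pi_\theta(f)-\pi_{-\theta}(f)\ge C^{-1}\sqrt\theta.
\]
This proves the first claim. By the mean value theorem, the lower limit of the supremum in the second claim is at least $(2C\sqrt\theta)^{-1}$ for every small $\theta\le\theta_1$.
\end{proof}

Thus the finite-time theorem of \cite{GK19} does not extend to the steady state on the strength of ergodicity alone. The coincidence of a stable and an unstable zero, excluded in Section \ref{sec:oned}, is a real obstruction.

\section{Conclusion}\label{sec:concl}

We have given a geometric condition under which a hybrid reduction predicts the steady-state sensitivities of a multiscale network, with a complete expansion of the error. The condition does not depend on the switching rates, and it is compatible with multistability, oscillation and chaos. It cannot simply be dropped, although we do not claim that it is necessary for each individual network.

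Several cases remain open. Our proof needs the active propensities to be positive on the trapping region, so it does not cover a gene whose product decays towards zero in the off state. It treats smooth outputs and a single abundance scale. We have also assumed a finite state space. That assumption enters only through Lemma \ref{lem:apriori}, and Theorem \ref{thm:main} holds for any chain on an infinite state space that satisfies the two estimates of that lemma.

\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\thesection}{\Alph{section}}

Assumption \ref{assmp} is in force throughout. Fix a compact set $K_1$ with $K_0\subset\operatorname{int}K_1$ and $K_1\subset\operatorname{int}K$, and a small compact neighborhood $K^+$ of $K$. Using a cutoff, modify the propensities away from $K^+\times\{\theta_0\}\times\{0\}$ so that they belong to $C_b^\infty$ in all continuous arguments and each is identically zero or bounded below by a positive constant.

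Put $a=(\theta,\eps)$ and $a_0=(\theta_0,0)$, with $|\eps|\le1$, and measure $|a-a_0|$ in the maximum norm. For $\eps\ne0$ let $P^a_t$ be the semigroup on $\R^d\times\cU$ defined by \eqref{eq:genN} with the modified propensities and $N=\eps^{-2}$. For $\eps=0$ let it be the PDMP semigroup. For $a$ near $a_0$, the modified process agrees with the original one until $x$ leaves $K^+$.

We construct the process by thinning. Fix $\Lambda>2\sup\sum_{k\in\Rd}\lambda_k$. At each ring of a Poisson clock of rate $\Lambda$ we draw a \emph{mark}, which is reaction $k\in\Rd$ with probability $\lambda_k/\Lambda$ and is empty otherwise. Between rings $u$ is frozen, and $x$ evolves under the continuous reactions with semigroup $H_t$. Coupling the clocks and the marks, and applying Gronwall's inequality, gives the usual finite-time estimate
\begin{equation}\label{eq:cont}
\sup_{t\le T}\|P^a_tg-P^{a'}_tg\|_\infty\le C_T\,|a-a'|\,\|g\|_{C^1}\qquad\text{for }a'=(\theta',0).
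\end{equation}

Let $\phi_u(t,x,a)$ be the flow of the vector field $\sum_{k\in\Rc}\lambda_k(x,u,\theta,\eps^2)\zeta_k$. Define
\[
Q=Q_a=\int\fs(t)P^a_t\,dt,\qquad \sT_wg(x,u)=g(x+w,u).
\]
We call a factor $Q$ a \emph{step} and a factor $\sT_w$ a \emph{kick}. In a product of such operators, time runs from left to right.

For $0<h\le1$, a function $g$ is \emph{$h$-regular} if $\|\partial^\alpha g\|_\infty\le C_\alpha h^{-|\alpha|}$ for all $\alpha$, including $\alpha=0$. A signed density $\mu$ is $h$-regular if it is supported in $K\times\cU$ and $\|\partial^\alpha\mu\|_{L^1}\le C_\alpha h^{-|\alpha|}$ for all $\alpha$. Constants in estimates may depend on the $C_\alpha$, but not on $h$.

\subsection*{Four elementary estimates}

\begin{lemma}\label{lem:trap}
There is $\delta_1>0$ with the following property. Suppose that
\[
x(t)=x(0)+\int_0^tF_{u(s)}(x(s))\,ds+e(t),\qquad x(0)\in K,
\]
and that $|e(t)-e(t')|\le\delta_1$ whenever $|t-t'|\le2t_0$. Then $x(t)\in K^+$ for all $t$, and $x(t)\in K_1$ for $t\ge t_0$.

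Consequently, let $\delta_0$ be small and $|a-a_0|\le\delta_0$. Start the process in $K\times\cU$ and subject it to kicks of total size at most $\delta_0$. Then for every $M$ it satisfies both conclusions up to time $T$, except with probability at most $C_M(1+T)|\eps|^M$.
\end{lemma}

\begin{proof}
On $[0,2t_0]$, Gronwall's inequality keeps $x$ within $C\delta_1$ of a relaxed trajectory starting in $K$. This proves the first claim on that interval. Since $x(t_0)\in K$, we can restart at time $t_0$ and iterate.

For the process, $e$ is the sum of the kicks, a drift error of rate $O(\delta_0)$, and a martingale with jumps of size $O(\eps^2)$ at rate $O(\eps^{-2})$. By the Burkholder--Davis--Gundy inequality, the oscillation of this martingale on a bounded interval has $M$-th moment $O(|\eps|^M)$. A union bound finishes the proof.
\end{proof}

A \emph{kernel of order $M$} is a smooth even function, supported in the unit ball, whose integral is one and whose moments of degrees $1,\dots,M-1$ vanish. We write $\rho_r(x)=r^{-d}\rho(x/r)$. By Taylor's formula, convolution with $\rho_r$ changes $g$ by at most $Cr^M\|\rho\|_{L^1}\max_{|\alpha|=M}\|\partial^\alpha g\|_\infty$. Fix a nonnegative kernel $\psi$ of order 1.

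\begin{lemma}\label{lem:kernel}
For each $M$ and each $0<b\le1/2$ there is a kernel $\rho$ of order $M$ with $\|\rho\|_{L^1}\le1+C_Mb$ and $\|\partial^\alpha\rho\|_\infty\le C_{M,\alpha}b^{-d-|\alpha|}$.
\end{lemma}

\begin{proof}
Take any kernel $\kappa$ of order $M$ supported in the ball of radius $1/2$, and put $\rho=\psi_b+\kappa-\psi_b*\kappa$. With $\delta$ the Dirac mass, $\delta-\rho=(\delta-\psi_b)*(\delta-\kappa)$ annihilates polynomials of degree less than $M$. Also $\|\kappa-\psi_b*\kappa\|_{L^1}\le Cb$. The derivative bounds are immediate.
\end{proof}

\begin{lemma}\label{lem:girsanov}
Let $\eps\neq0$ and $n\ge1$. Let $\mathcal M$ be a product of frozen semigroups of total duration at most $n$, at most $m$ mark transitions, and any number of kicks. Then
\[
\mathcal Mg(x+z,u)=\E_{x,u}\big[g(X+z,U)\mathcal L(z)\big],
\]
where $(X,U)$ is the final state and $\|\partial^\alpha\mathcal L(0)\|_{L^2}\le C_\alpha(m+\sqrt n/|\eps|)^{|\alpha|}$.
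\end{lemma}

\begin{proof}
Start the process at $x+z$ and translate its whole path by $-z$. The result starts at $x$ and has the same possible jumps, with propensities evaluated at $X(t)+z$. Let $\mathcal L(z)$ be its likelihood ratio with respect to the process started at $x$. If $R_k$ counts the firings of reaction $k$, then
\[
\log\mathcal L(z)=\sum_{k\in\Rc}\left(\int\log\frac{\lambda_k(X(t-)+z)}{\lambda_k(X(t-))}\,dR_k(t)-\eps^{-2}\int\big[\lambda_k(X(t)+z)-\lambda_k(X(t))\big]dt\right)+\Delta(z).
\]
Here $\Delta$ comes from the marks, and its derivatives are $O(m)$.

At $z=0$ the first derivatives of the sum over $\Rc$ are martingales with bounded jumps, so they are $O(\sqrt n/|\eps|)$ in every $L^q$. Its higher derivatives are $O(n/\eps^2)$ in every $L^q$. Since $\mathcal L(0)=1$, the chain rule gives the bound. We may differentiate under the expectation because the number of jumps has all exponential moments.
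\end{proof}

Now freeze $u$, start at $x$, and consider the rescaled fluctuation
\[
Y=\eps^{-1}\big(X(\tau)-\phi_u(\tau,x,a)\big),\qquad 0\le\tau\le1.
\]
Its law depends on $p=(x,\tau,\theta,\eps)$. Replacing $\eps$ by $-\eps$ replaces $Y$ by $-Y$.

\begin{lemma}\label{lem:fluct}
All moments of $Y$ are bounded uniformly in $p$. For $g\in C_b^\infty$, the function $p\mapsto\E g(Y)$ extends smoothly across $\eps=0$, and its derivatives of order $j$ are bounded by $C_j\|g\|_{C^{3j}}$.
\end{lemma}

\begin{proof}
Rescale time to $s\in[0,1]$. Write $\phi=\phi_u(s\tau,x,a)$, and let $F$ be the vector field of this flow. By Taylor's formula, the fluctuation process has the time-dependent generator
\begin{align*}
\mathbb L_{p,s}g(y)={}&\tau\sum_{k\in\Rc}\lambda_k(\phi+\eps y)\int_0^1(1-v)\big\langle\zeta_k,D^2g(y+v\eps\zeta_k)\zeta_k\big\rangle dv\\
&+\tau\int_0^1\big\langle DF(\phi+v\eps y)y,\nabla g(y)\big\rangle dv.
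\end{align*}
This expression is smooth in $p$, also at $\eps=0$. Put $\|g\|_{r,q}=\max_{|\alpha|\le r}\sup_y(1+|y|)^{-q}|\partial^\alpha g(y)|$. Then a $p$-derivative of order $i$ satisfies
\begin{equation}\label{eq:Lbound}
\|(\partial_p^i\mathbb L_{p,s})g\|_{r,q+i+1}\le C\|g\|_{r+i+2,q}.
\end{equation}

For $\eps\ne0$ let $\sU_p(s,s')$ be the propagator. The drift grows at most linearly, and the martingale part has jumps of size $O(\eps)$ at rate $O(\eps^{-2})$. So the $q$-th moment of the process started at $y$ is at most $C(1+|y|)^q$. A shift of $y$ by $z$ is a shift of $X$ by $\eps z$. Lemma \ref{lem:girsanov} and the Cauchy--Schwarz inequality therefore give, uniformly in $p$,
\begin{equation}\label{eq:Ubound}
\|\sU_p(s,s')g\|_{r,q}\le C\|g\|_{r,q}.
\end{equation}

For any $p,p'$ with nonzero $\eps$-components, Duhamel's formula reads
\[
\sU_p(s,s')-\sU_{p'}(s,s')=\int_s^{s'}\sU_p(s,v)\big(\mathbb L_{p,v}-\mathbb L_{p',v}\big)\sU_{p'}(v,s')\,dv.
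\]
With \eqref{eq:Lbound} and \eqref{eq:Ubound}, it shows by induction that $\sU_p(0,1)g$ is smooth in $p$ for $\eps\neq0$. Each derivative of order $j$ is a finite sum of time-ordered integrals of
\[
\sU_p(\partial_p^{i_1}\mathbb L)\sU_p\cdots(\partial_p^{i_l}\mathbb L)\sU_p\,g,\qquad i_1+\dots+i_l=j,\quad i_1,\dots,i_l\ge1.
\]
Such a term uses $j+2l\le3j$ derivatives of $g$. Evaluating at $y=0$ gives the stated bound. Duhamel's formula also shows that each term is Lipschitz in $p$, even between points with opposite signs of $\eps$. Hence all derivatives extend continuously across $\eps=0$.
\end{proof}

\subsection*{Integration by parts on trajectories}

A \emph{skeleton} consists of points $x_0,\dots,x_m$, discrete states $u_1,\dots,u_m$, and durations $\tau_j=e^{\sigma_j}$, $1\le j\le m$. The indices $1,\dots,m$ are divided into $n$ consecutive steps, each of total duration in $[1/2,1]$. The index $0$ is assigned to the first step.

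Let $B$ be the Jacobian, with respect to $(x_0,\dots,x_m,\sigma_1,\dots,\sigma_m)$, of the vector of \emph{defects}
\[
x_j-\phi_{u_j}(\tau_j,x_{j-1},a),\qquad j=1,\dots,m.
\]
Given $\gamma\ge0$ and a step $i$, let $D$ be the diagonal matrix that multiplies each variable belonging to step $i'$ by $e^{-\gamma|i'-i|}$. We use the same letter for the corresponding matrix on defects, and put $B_\gamma=D^{-1}BD$. The next lemma is the only place where (D) is used.

\begin{lemma}\label{lem:inverse}
There is $\delta_0>0$ with the following property. Suppose that $|a-a_0|\le\delta_0$, $0\le\gamma\le\delta_0$ and $x_0\in K$, and that the norms of the defects sum to at most $2\delta_0$. Then $B_\gamma B_\gamma^*$ is invertible and $\|(B_\gamma B_\gamma^*)^{-1}\|\le Cm^2$.
\end{lemma}

\begin{proof}
It suffices to prove that $\max_j|\xi_j|\le\delta_0^{-1}\|B_\gamma^*\xi\|_{\ell^1}$ for all $\xi=(\xi_1,\dots,\xi_m)$. If no $\delta_0$ works, there is a sequence of skeletons along which $a\to a_0$, $\gamma\to0$ and the total defect tends to zero, with vectors satisfying $\max_j|\xi_j|=1$ and $\|B_\gamma^*\xi\|_{\ell^1}\to0$.

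Put $A_j=D_x\phi_{u_j}(\tau_j,x_{j-1},a)$. The $x_j$-component of $B^*\xi$ is $\xi_j-A_{j+1}^*\xi_{j+1}$, where $\xi_0=\xi_{m+1}=0$. Its $\sigma_j$-component is $-\tau_j\langle\xi_j,\partial_t\phi_{u_j}(\tau_j,x_{j-1},a)\rangle$. The only change in $B_\gamma$ is that $A_j$ may be multiplied by $e^{\pm\gamma}$ when $j$ is the first index of a step.

Lay the intervals of lengths $\tau_1,\dots,\tau_m$ end to end. On the $j$-th interval put $u(t)=u_j$, let $x(t)$ follow the flow from $x_{j-1}$, and let $\xi(t)$ solve the adjoint linearized equation with terminal value $\xi_j$. Extend $\xi(t)$ by zero outside these intervals. Then $\xi(t)$ is uniformly bounded. Up to sign, its jumps are the $x$-components of $B^*\xi$. Steps last at least $1/2$, so the sum of the jump sizes in any window of fixed length tends to zero. Moreover $\langle\xi(t),\dot x(t)\rangle$ is constant on each interval. Hence
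\begin{equation}\label{eq:orth}
\int|\langle\xi(t),\dot x(t)\rangle|\,dt\le\|B_\gamma^*\xi\|_{\ell^1}\longrightarrow0.
\end{equation}

Translate time so that $|\xi(0)|=1$. By Gronwall's inequality, $|\xi(t)|\ge e^{-C|t|}-o(1)$ on bounded windows. So the two endpoints of the skeleton recede to $-\infty$ and $+\infty$. Pass to a subsequence along which $x$ and $\xi$ converge locally uniformly and the indicators of $\{t:u(t)=u\}$ converge weakly-$*$ to functions $\omega_u$. The limit is a relaxed trajectory, and it stays in $K$ by Lemma \ref{lem:trap}. The limit of $\xi$ is bounded and nonzero, and by \eqref{eq:orth} it satisfies \eqref{eq:abnormal}. This contradicts (D).
\end{proof}

Fix $\delta_0$ small enough for Lemmas \ref{lem:trap} and \ref{lem:inverse}, and smaller than the distance from $K_1$ to the complement of $K$. Put $c=4d+18$. For $w=(w_1,\dots,w_{n-1})$ define
\[
I(a,w)=\big\langle\mu,\ Q_a\sT_{w_1}Q_a\cdots\sT_{w_{n-1}}Q_a\,g\big\rangle.
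\]
We say that the kick $w_i$ is at \emph{position} $i$.

\begin{proposition}\label{prop:key}
Let $M\ge1$, let $b>0$ be small, and let $n\le b^{-1/2}$. Suppose that $\mu$ is $h^2$-regular and $g$ is $h$-regular. On the set
\[
|\theta-\theta_0|\le\delta_0,\qquad|\eps|\le\min(h,b^3),\qquad\textstyle\sum_i|w_i|\le\delta_0,
\]
there is a smooth function $\widetilde I(a,w)$, even in $\eps$, such that $|I-\widetilde I|\le Cb^M$ and the following hold.
\begin{itemize}
\item[(i)] If $\min(i,n-i)\ge2\delta_0^{-1}\log(1/h)$, the derivatives of $\widetilde I$ of order $j$ in $w_i$ are at most $C_jb^{-cj}$.
\item[(ii)] If $h=1$, the derivatives of $\widetilde I$ of order $j$ in $a$ are at most $C_jb^{-cj}$.
\end{itemize}
The constants may depend on $M$, but not on $b$, $n$ or $h$. In addition:
\begin{itemize}
\item[(iii)] If $h=1$, $\eps=0$ and $w=0$, then $|\partial_\theta^jI|\le C_jn^{cj}$ for all $n\ge1$.
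\end{itemize}
\end{proposition}

\begin{proof}
\emph{Smoothing the noise.} The rings of the clock and the ends of the steps cut time into $m$ intervals. The number $m-n$ is dominated by a Poisson variable of mean $\Lambda n$. We may therefore discard the event $m>1/b$ at a cost $O(b^M)$.

Let $\eps\ne0$, and condition on the durations $\tau_1,\dots,\tau_m$ and their division into steps. Take $\rho$ of order $M+1$ from Lemma \ref{lem:kernel}, and define
\[
\chi_u(p;y)=\E\,\rho_{b^2}(y-Y),\qquad
\widetilde H_\tau v(x,u)=\int_{|y|\le1/b}v\big(\phi_u(\tau,x,a)+\eps y,u\big)\chi_u(p;y)\,dy.
\]
Since $\|\partial^\alpha\rho_{b^2}\|_\infty\le Cb^{-3(d+|\alpha|)}$, Lemma \ref{lem:fluct} gives
\begin{equation}\label{eq:chi}
\int_{|y|\le1/b}|\chi_u|\,dy\le1+Cb,\qquad
\int_{|y|\le1/b}|\partial_p^j\chi_u|\,dy\le C_jb^{-(4d+9)j}\quad(j\ge1).
\end{equation}
Without the restriction $|y|\le1/b$, the operator $\widetilde H_\tau$ would be $H_\tau$ composed with convolution by $\rho_{|\eps|b^2}$. By the moment bounds on $Y$, the restriction changes it by $O(b^{M+1})$ in operator norm.

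Replace the factors $H_{\tau_j}$ by $\widetilde H_{\tau_j}$ one at a time, from left to right. At each replacement the product on the left has norm at most $(1+Cb)^{1/b}\le C$. The function on the right involves only unmodified factors, so it is $|\eps|b$-regular by Lemma \ref{lem:girsanov}. Each replacement therefore costs $O(b^{M+1})$, and all of them together cost $O(b^M)$.

Call the resulting quantity $\widetilde I$. It is defined also at $\eps=0$, where the error bound holds by continuity and \eqref{eq:cont}. Changing the sign of $\eps$ reflects $\chi_u$ in $y$, so $\widetilde I$ is even in $\eps$.

\emph{An integral over skeletons.} Fix the number of intervals in each step, the initial discrete state, the marks, and the noise variables $y_1,\dots,y_m$. The successive positions are determined by the equations $G_j=0$, where
\[
G_j=x_j-\phi_{u_j}(\tau_j,x_{j-1},a)-\eps y_j-e_j.
\]
Here $e_j=\eps^2\zeta_k$ if the $j$-th interval ends with reaction $k$, $e_j=w_i$ if it ends step $i<n$, and $e_j=0$ otherwise. The corresponding contribution to $\widetilde I$ is
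\begin{equation}\label{eq:orbit}
\int W\big|_{G=0}\ dx_0\,d\sigma_1\cdots d\sigma_m.
\end{equation}
The function $W$ is the product of the following factors:
\begin{itemize}
\item $\mu$ evaluated at $x_0$, and $g$ evaluated at $x_m$;
\item the functions $\chi_{u_j}(x_{j-1},\tau_j,a;y_j)$;
\item the probabilities of the marks, evaluated at the pre-jump positions $x_j-e_j$;
\item for each step containing $l$ rings, the time density $\Lambda^l\,\fs(\sum\tau_j)\,e^{-\Lambda\sum\tau_j}\prod\tau_j$, where $j$ ranges over its $l+1$ intervals.
\end{itemize}
We regard $W$ and $G$ as smooth functions of the parameters and of the \emph{independent} variables $x_0,\dots,x_m,\sigma$. On $\{G=0\}$ the total defect is at most $|\eps|b^{-2}+C\eps^2b^{-1}+\delta_0\le2\delta_0$. So Lemma \ref{lem:inverse} applies on $\{G=0\}\cap\operatorname{supp}W$.

\emph{Differentiation.} Let $\nu$ be a component of $w_i$ in case (i), or of $a$ in case (ii). Take $\gamma=\delta_0$ in the first case and $\gamma=0$ in the second. In both cases $D\,\partial_\nu G=\partial_\nu G$. Near $\{G=0\}\cap\operatorname{supp}W$, define a vector field in the variables $(x_0,\dots,x_m,\sigma)$ by
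\[
V=-DB_\gamma^*(B_\gamma B_\gamma^*)^{-1}\partial_\nu G.
\]
Then $BV=-\partial_\nu G$, which means that $(\partial_\nu+V)G=0$.

The change of variables from $(x_0,\dots,x_m,\sigma,\nu)$ to $(x_0,G,\sigma,\nu)$ is triangular with Jacobian one. In the new variables the field $W(\partial_\nu+V)$ has no $G$-components. So on $\{G=0\}$ its divergence equals its divergence in $(x_0,\sigma,\nu)$ alone. Integrating over $(x_0,\sigma)$ gives
\begin{equation}\label{eq:ibp}
\partial_\nu\int W\big|_{G=0}\,dx_0\,d\sigma=\int(\mathcal DW)\big|_{G=0}\,dx_0\,d\sigma,\qquad
\mathcal DW=\partial_\nu W+\dv(WV).
\end{equation}
The derivatives in $\mathcal D$ are taken in the original independent variables. There are no boundary terms, because $\mu$ and $\fs$ have compact support and $W$ contains the factor $\prod e^{\sigma_j}$. The same is true of $\mathcal DW$, so \eqref{eq:ibp} can be iterated.

\emph{The bounds.} The matrix $B_\gamma$ is banded, and its entries have bounded derivatives of all orders. The entries of $\partial_\nu G$ and their derivatives are $O(1/b)$. By Lemma \ref{lem:inverse}, a derivative of order $r$ of a component of $V$ is at most $Cb^{-2r-4}$ times the corresponding diagonal entry of $D$.

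After $j$ applications of \eqref{eq:ibp}, the product rule gives $O(m^{2j})$ terms. Each is a product of the factors of $W$ and of at most $j$ components of fields $V$, with $j$ derivatives distributed among them. The components of $V$ contribute at most $Cb^{-6j}$.

A derivative that falls on $\mu$ or $g$ costs at most $Ch^{-2}$. In case (ii) this is a constant. In case (i), every such derivative is introduced together with an $x_0$- or $x_m$-component of $V$. The matrix $D$ is constant, so that component and all its derivatives carry a factor at most $Ce^{-\delta_0\min(i,n-i)}\le Ch^2$. This cancels the cost.

Now take absolute values, and integrate out the $y_j$ and sum over the marks, starting from the last interval. An undifferentiated mark probability contributes $1$, and a differentiated one contributes a constant. The functions $\chi_{u_j}$ are handled by \eqref{eq:chi}. At most $j$ factors are differentiated, so together they contribute at most $Cb^{-(4d+9)j}$. Next integrate over $x_0$.

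It remains to integrate over the durations and sum over the numbers of rings. An undifferentiated time density has total mass one. A differentiated one is bounded by $C\Lambda^l\mathbf 1_{\{\sum\tau_j\le1\}}\prod\tau_j$, whose total mass is $C\sum_l\Lambda^l/(l+1)!<\infty$. There are at most $(n+1)^j$ choices for the set of differentiated time densities. Multiplying the bounds gives $Cb^{-(2+6+4d+9+1)j}=Cb^{-cj}$. This proves (i) and (ii).

For (iii) there are no noise variables, and \eqref{eq:orbit} represents $I$ exactly if we sum over all $m$. The same computation applies with $m$ in place of $1/b$. Under each of the products of time densities and majorants just described, the $q$-th moment of $m$ is $O(n^q)$. This justifies termwise differentiation and gives the bound.
\end{proof}

Put $\eta=1/(4c)$. The following consequence says that a small kick, far from both ends of a product, is almost invisible.

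\begin{corollary}\label{cor:insert}
Let $h$ be small, $n\le h^{-\eta}$, $|\eps|\le h$, $|\theta-\theta_0|\le\delta_0$ and $\sum|w_i|\le\delta_0/2$. Let $\mu$ be $h^2$-regular and let $g$ be $h$-regular. Consider a position at distance at least $2\delta_0^{-1}\log(1/h)$ from both ends. Inserting there a kick of size at most $h$ changes $I$ by at most $Ch^{1/2}$. Inserting convolution with $\kappa_h$, where $\kappa$ is a kernel of order $j$, changes $I$ by at most $C_j\|\kappa\|_{L^1}h^{j/2}$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:key}(i) with $b=h^{1/(2c)}$ and $M=cj$. Then $|I-\widetilde I|\le Ch^{j/2}$. The Taylor remainder of order $j$ of $\widetilde I$, for a displacement of size at most $h$, is at most $Ch^jb^{-cj}=Ch^{j/2}$. The first claim is the case $j=1$.
\end{proof}

\subsection*{Loss of memory}

Let $\bar t$ be the mean of $\fs$. The renewal density $\sum_{j\ge1}\fs^{*j}$ is bounded and tends to $1/\bar t$ \cite[Chapter XI]{Feller}. Together with the law of large numbers, this gives
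\begin{equation}\label{eq:renewal}
\Big\|\frac1n\sum_{j=1}^n\fs^{*j}-\frac{1}{n\bar t}\mathbf 1_{[0,n\bar t]}\Big\|_{L^1}\longrightarrow0.
\end{equation}
So time averages of $P_t$ can be replaced by averages of powers of $Q$. Write $\osc g$ for the oscillation of $g$ on $K_1\times\cU$.

Part (C) gives loss of memory at any fixed spatial resolution. The next proposition transfers it to arbitrarily fine resolution $h$, in a time that is polynomial in $\log(1/h)$.

\begin{proposition}\label{prop:contract}
There are an integer $n_0$ and a neighborhood $\mathcal A=\Theta\times[-\eps_0,\eps_0]$ of $a_0$ with the following property. Put $R=n_0^{-1}\sum_{j=1}^{n_0}Q_a^j$. Let $\kappa$ be a kernel with $\|\kappa\|_{L^1}\le2$. Put $h=2^{-L}$ and $\ell=2L^3$, and let $\Gamma$ be convolution with $\kappa_h$. If $L$ is large enough, depending on $\kappa$, and if $a\in\mathcal A$ and $|\eps|\le h$, then $\Xi=\Gamma R^{2\ell+1}\Gamma$ satisfies
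\[
\osc(\Xi g)\le\tfrac12\|g\|_\infty\qquad\text{for all bounded measurable }g.
\]
\end{proposition}

\begin{proof}
Let $\Psi_k$ be convolution with $\psi_{2^{-k}}$, and let $\|g\|_\infty\le1$. We claim that, for large $k_0$,
\begin{equation}\label{eq:ladder}
\big|\Gamma Q^l\sT_vQ^j\sT_{v'}Q^{l'}\Gamma g-\Gamma Q^{l+j+l'}\Gamma g\big|\le C2^{-k_0/2}+o(1)\quad\text{on }K_1\times\cU
\end{equation}
whenever $|v|,|v'|\le2^{-k_0}$, $\ell\le l,l'\le n_0\ell$ and $1\le j\le n_0$. Here $C$ does not depend on $k_0$, $n_0$ or $\kappa$. The term $o(1)$ tends to zero as $L\to\infty$ with these three fixed, uniformly in $|\theta-\theta_0|\le\delta_0$ and $|\eps|\le h$.

We remove the two kicks one at a time. Let $i$ be the position of the kick to be removed. For $k=L,L-1,\dots,k_0$, in this order, insert $\Psi_k$ at the positions $i-k^3$ and $i+k^3$. Each $\Psi_k$ is an average of kicks, and the total size of all kicks stays below $6\cdot2^{-k_0}\le\delta_0/2$.

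For $k=L$, apply Corollary \ref{cor:insert} to the whole product. The two factors $\Gamma$ supply the regular initial density and the regular terminal function. The cost is $o(1)$.

For $k<L$, apply the corollary at scale $2^{-k}$ to the part of the product between the two factors $\Psi_{k+1}$. This part has $2(k+1)^3$ steps, and the new positions are at distance at least $3k^2$ from its ends. So the corollary applies when $k_0$ is large, with regularity constants that depend only on $\psi$. The function to the right of this part is bounded by $2$. The kernel to its left has total variation at most $2$, of which at most $Cn_0L^3h$ lies outside $K_1\times\cU$ by Lemma \ref{lem:trap}. Level $k$ therefore costs at most $C2^{-k/2}+Cn_0L^3h$.

Once the two factors $\Psi_{k_0}$ are present, the same argument removes the kick at position $i$ at a cost of at most $C2^{-k_0/2}+o(1)$. We then remove the $\Psi_k$ in the reverse order, with the same bounds as before. Summing over $k$ proves \eqref{eq:ladder}.

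Fix $k_0$ so that $C2^{-k_0/2}\le1/16$, and put $\Psi=\Psi_{k_0}$. Averaging \eqref{eq:ladder} shows that, for large $L$,
\begin{equation}\label{eq:coarse}
\big|\Xi g-\Gamma R^\ell(\Psi R\Psi)R^\ell\Gamma g\big|\le1/8\quad\text{on }K_1\times\cU.
\end{equation}

We now choose $n_0$ and $\mathcal A$. The translates of $\psi_{2^{-k_0}}$ centered in $K_1$ form a compact subset of $L^1$. The functions $\Psi g'$ with $\|g'\|_\infty\le1$ are bounded in $C^1$. So the convergence in (C) is uniform over these two families. By \eqref{eq:renewal} we can choose $n_0$, and then by \eqref{eq:cont} we can choose $\mathcal A$, so that
\[
|\Psi R\Psi g'-\pi_{\theta_0}(\Psi g')|\le\|g'\|_\infty/64\quad\text{on }K_1\times\cU
\]
for all bounded $g'$ and all $a\in\mathcal A$. These choices do not depend on $\kappa$.

Take $g'=R^\ell\Gamma g$, which is bounded by $2$, and apply $\Gamma R^\ell$. By Lemma \ref{lem:trap}, the second function in \eqref{eq:coarse} is within $4/64+o(1)\le1/8$ of a constant on $K_1\times\cU$. Hence $\Xi g$ is within $1/4$ of that constant.
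\end{proof}

\begin{proposition}\label{prop:mix}
Let $f\in C_b^\infty$, $M\ge1$ and $0<\eta'<\eta$. Let $h=2^{-L}$ be small, and let $a\in\mathcal A$ with $|\eps|\le h$. If $\mu,\mu'$ are $h^2$-regular signed densities with integral one, and $n,n'\in[h^{-\eta'},h^{-\eta}/2]$, then
\[
\big|\langle\mu,Q_a^nf\rangle-\langle\mu',Q_a^{n'}f\rangle\big|\le Ch^M.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:kernel} there is a kernel $\kappa$ of order $8M$ with $\|\kappa\|_{L^1}\le2$. Define $\Gamma$ and $\Xi$ with this kernel. Put $r=ML$, so that $4^r=h^{-2M}$, and put $R_*=R^{r(2\ell+1)+2\ell}$. This is an average of powers of $Q$ with exponents $O(L^4)$.

Let $0\le n\le\frac34h^{-\eta}$. Insert $2r$ factors $\Gamma$ into $Q^nR_*$, one at a time. The factors already inserted have total variation at most $4^r$, and their kicks have total size at most $2rh$. So Corollary \ref{cor:insert} gives
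\begin{equation}\label{eq:blocks}
\langle\mu,Q^nR_*f\rangle=\langle\mu,Q^nR^\ell\,\Xi^rR^\ell f\rangle+O(r4^rh^{4M}).
\end{equation}

Any bounded $g$ is the sum of a constant, a function bounded by $\frac12\osc g$, and a function that vanishes on $K_1\times\cU$ and is bounded by $2\|g\|_\infty$. Proposition \ref{prop:contract} and Lemma \ref{lem:trap} therefore give
\[
\osc(\Xi g)\le\tfrac14\osc g+Ch^{4M}\|g\|_\infty.
\]
Since $\|\Xi\|\le4$, the function $g_*=\Xi^rR^\ell f$ satisfies $\|g_*\|_\infty\le Ch^{-2M}$ and $\osc g_*\le Ch^{2M}$. Fix $z_0\in K_1\times\cU$. By \eqref{eq:blocks} and Lemma \ref{lem:trap},
\begin{equation}\label{eq:star}
\langle\mu,Q^nR_*f\rangle=g_*(z_0)+O(h^M).
\end{equation}
The number $g_*(z_0)$ depends on neither $\mu$ nor $n$.

It remains to remove $R_*$. As $\fs$ is smooth, nonnegative and compactly supported, $(\fs')^2\le C\fs$. So $\fs$ has finite Fisher information. The Fisher information of $\fs^{*n}$ is then at most $C/n$, which gives $\|(\fs^{*n})'\|_{L^1}\le Cn^{-1/2}$. Hence $\|(\mathrm{Id}-Q)Q^n\|\le Cn^{-1/2}$. Splitting $Q^n$ into $k$ nearly equal powers, we obtain
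\[
\|(\mathrm{Id}-R_*)^kQ^n\|\le C_k(L^4n^{-1/2})^k\le Ch^M
\]
for $n\ge h^{-\eta'}$ and a sufficiently large fixed $k$.

Finally, $\mathrm{Id}-(\mathrm{Id}-R_*)^k=\mathcal P(Q)R_*$ for a polynomial $\mathcal P$ of degree $O(L^4)$. Its coefficients sum to one, and their absolute values sum to at most $2^k$. Applying \eqref{eq:star} to each monomial gives $\langle\mu,Q^nf\rangle=g_*(z_0)+O(h^M)$ in the stated range of $n$.
\end{proof}

\subsection*{Proofs of the theorems}

We return to the original chain, for which two crude estimates suffice.

\begin{lemma}\label{lem:apriori}
For all $M$ and $j$, uniformly for $\theta$ near $\theta_0$,
\[
\pi^N_\theta(K_1\times\cU)=1-O(N^{-M}),\qquad|\partial_\theta^j\pi^N_\theta(f)|\le C_jN^{p_0j}\|f\|_\infty.
\]
\end{lemma}

\begin{proof}
Run the stationary chain until time $T=N^{p_0+M}$. By (B) and Markov's inequality, it enters $K\times\cU$ before time $T-t_0$, except with probability $O(N^{-M})$. By Lemma \ref{lem:trap}, applied with a larger exponent, it then lies in $K_1\times\cU$ at time $T$, except with probability $O(N^{-M})$. This proves the first estimate.

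By the Markov chain tree theorem \cite[Chapter 6]{FW}, $\pi^N_\theta(z)$ is proportional to $\Upsilon(z)$, the sum over spanning trees directed towards $z$ of the product of the rates on their edges. Each product has fewer than $N^{p_0}$ factors. So (B) gives $|\partial_\theta^j\Upsilon(z)|\le C_jN^{p_0j}\Upsilon(z)$, and the same bound holds for $\sum_z\Upsilon(z)$. The quotient rule gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Theta$ from Proposition \ref{prop:contract}, reduced if necessary so that Lemma \ref{lem:apriori} holds on it. All estimates below are uniform in $\theta\in\Theta$. We use the standard interpolation inequality: on a cube of side $\varrho$, for $|\alpha|<r$,
\begin{equation}\label{eq:interp}
\sup|\partial^\alpha v|\le C\Big(\varrho^{-|\alpha|}\sup|v|+\varrho^{r-|\alpha|}\max_{|\beta|=r}\sup|\partial^\beta v|\Big).
\end{equation}

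\emph{Construction of the coefficients.} Fix $M\ge3$ and a smooth probability density $\mu_0$ supported in $K\times\cU$. For $h=2^{-L}$ put
\[
b=h^{1/(c(M+1))},\qquad n_L=\lfloor b^{-1/2}\rfloor,\qquad J_L(a)=\langle\mu_0,Q_a^{n_L}f\rangle.
\]
Both $\mu_0$ and $f$ are $1$-regular. Proposition \ref{prop:key}(ii) therefore provides a function $\widetilde J_L$ on $\Theta\times[-h,h]$, even in $\eps$, with $|J_L-\widetilde J_L|\le Ch^M$ and with all derivatives of order at most $M+1$ bounded by $C/h$.

Apply Proposition \ref{prop:mix} with $\eta'=\eta/(M+1)$. For large $L$, both $n_L$ and $n_{L+1}$ lie in its range. Hence $|\widetilde J_{L+1}-\widetilde J_L|\le Ch^M$ on $\Theta\times[-h/2,h/2]$. By \eqref{eq:interp} with $\varrho=h$ and $r=M+1$,
\[
|\partial_a^\alpha(\widetilde J_{L+1}-\widetilde J_L)|\le Ch^{M-|\alpha|}\qquad(|\alpha|<M).
\]
These bounds are summable in $L$. So for $i<M$ the function $\partial_\eps^i\widetilde J_L(\theta,0)/i!$ converges in $C^{M-1-i}(\Theta)$ to a limit $\hat c_i(\theta)$, and it differs from this limit by $O(h^{M-i})$. By evenness, $\hat c_i=0$ for odd $i$. Taylor's formula now gives
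\begin{equation}\label{eq:JL}
J_L(\theta,\eps)=\sum_{i<M}\hat c_i(\theta)\eps^i+O(h^{M-1})\qquad(|\eps|\le h).
\end{equation}

\emph{The stationary chain.} Let $\eps=N^{-1/2}$, and choose $L$ with $h/2<\eps\le h$. Let $\bar\pi$ be $\pi^N_\theta$ conditioned on $K_1\times\cU$. By stationarity and Lemmas \ref{lem:apriori} and \ref{lem:trap},
\[
\pi^N_\theta(f)=\langle\bar\pi,Q_a^{n_L}f\rangle+O(h^M).
\]
We have $n_L\le h^{-1/2}$. So Lemma \ref{lem:girsanov}, averaged over the clock, shows that $Q_a^{n_L}f$ is $h^{3/2}$-regular. We may thus convolve $\bar\pi$ with a kernel of order $2M$ at scale $h^2$, at a cost $O(h^M)$. The result is an $h^2$-regular density with integral one. Proposition \ref{prop:mix} allows us to replace it by $\mu_0$. With \eqref{eq:JL} we obtain
\[
\pi^N_\theta(f)=\sum_{2i<M}\hat c_{2i}(\theta)N^{-i}+O\big(N^{-(M-1)/2}\big).
\]
The integer $M$ is arbitrary, and the coefficients of an asymptotic expansion are unique. So for each $i$ the function $c_i=\hat c_{2i}$ is the same for all large $M$, and it belongs to $C^\infty(\Theta)$. This proves \eqref{eq:expansion} for $j=0$.

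\emph{Derivatives.} Fix $j$ and $M$. For $M'\ge M$, the remainder $\pi^N_\theta(f)-\sum_{i<M'}c_i(\theta)N^{-i}$ is $O(N^{-M'})$. By Lemma \ref{lem:apriori}, its derivative of order $j+1$ is $O(N^{p_0(j+1)})$. Apply \eqref{eq:interp} with $r=j+1$ and $\varrho=N^{-M-p_0(j+1)}$. The $j$-th derivative of the remainder is then $O(\varrho^{-j}N^{-M'}+N^{-M})$, which is $O(N^{-M})$ for large $M'$. The terms with $M\le i<M'$ also contribute $O(N^{-M})$. This proves \eqref{eq:expansion}.

\emph{The leading term.} We have shown that $\pi^N_\theta(f)\to c_0(\theta)$ for every $f\in C_b^\infty$. The measures $\pi^N_\theta$ concentrate on a compact set, so $c_0(\theta)=\pi_\theta(f)$ for a probability measure $\pi_\theta$.

Now take $\eps=0$ in \eqref{eq:JL} and in Proposition \ref{prop:mix}. Every large $n$ lies in the range of that proposition for some $h\le1/n$. So for each smooth probability density $\mu$ supported in $K\times\cU$, and each $M$,
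\begin{equation}\label{eq:rapid}
\langle\mu,Q^n_{(\theta,0)}f\rangle=\pi_\theta(f)+O(n^{-M}).
\end{equation}
By Lemma \ref{lem:trap} the PDMP never leaves $K^+$, so the modification of the propensities has no effect here. Property (C) at $\theta$ follows from \eqref{eq:rapid} and \eqref{eq:renewal}, after approximating densities in $L^1$ and continuous functions uniformly on $K^+\times\cU$. In particular, at $\theta_0$ we recover the measure of Assumption \ref{assmp}. Being a limit of time averages of a Feller process, $\pi_\theta$ is stationary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horizon}]
If $\mu$ is the initial density, then $\E f(Z_\theta(T_n))=\langle\mu,Q^n_{(\theta,0)}f\rangle$. By \eqref{eq:rapid}, its difference from $\pi_\theta(f)$ is $O(n^{-M'})$ for every $M'$. By Proposition \ref{prop:key}(iii) and the smoothness of $c_0$, the second $\theta$-derivative of this difference is $O(n^{2c})$. Apply \eqref{eq:interp} with $r=2$, $\varrho=n^{-M-2c}$ and $M'=2M+2c$. The first derivative of the difference is then $O(n^{-M})$.
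\end{proof}

\begin{thebibliography}{99}

\bibitem{CDMR} A.~Crudu, A.~Debussche, A.~Muller and O.~Radulescu. Convergence of stochastic gene networks to hybrid piecewise deterministic processes. \emph{Ann. Appl. Probab.} 22:1822--1859, 2012.

\bibitem{KK} H.-W.~Kang and T.~G.~Kurtz. Separation of time-scales and model reduction for stochastic reaction networks. \emph{Ann. Appl. Probab.} 23:529--583, 2013.

\bibitem{GK19} A.~Gupta and M.~Khammash. Sensitivity analysis for multiscale stochastic reaction networks using hybrid approximations. arXiv:1801.04708, 2018.

\bibitem{GK14} A.~Gupta and M.~Khammash. Sensitivity analysis for stochastic chemical reaction networks with multiple time-scales. \emph{Electron. J. Probab.} 19, 2014. arXiv:1310.1729.

\bibitem{HNPV} A.~Hashemi, M.~N\'u\~nez, P.~Plech\'a\v{c} and D.~G.~Vlachos. Stochastic averaging and sensitivity analysis for two scale reaction networks. \emph{J. Chem. Phys.} 144:074104, 2016.

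\bibitem{DGK} P.~D\"urrenberger, A.~Gupta and M.~Khammash. A finite state projection method for steady-state sensitivity analysis of stochastic reaction networks. \emph{J. Chem. Phys.} 150:134101, 2019.

\bibitem{GBT} N.~Gast, L.~Bortolussi and M.~Tribastone. Size expansions of mean field approximation: transient and steady-state analysis. \emph{Performance Evaluation} 129:60--80, 2019.

\bibitem{BH} Y.~Bakhtin and T.~Hurth. Invariant densities for dynamical systems with random switching. \emph{Nonlinearity} 25:2937--2952, 2012.

\bibitem{BLMZ} M.~Bena\"im, S.~Le Borgne, F.~Malrieu and P.-A.~Zitt. Qualitative properties of certain piecewise deterministic Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51:1040--1075, 2015.

\bibitem{CHHW} D.~Czapla, S.~C.~Hille, K.~Horbacz and H.~Wojew\'odka-\'Sci\c{a}\.{z}ko. Continuous dependence of an invariant measure on the jump rate of a piecewise-deterministic Markov process. \emph{Math. Biosci. Eng.} 17:1059--1073, 2020.

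\bibitem{HM} M.~Hairer and A.~J.~Majda. A simple framework to justify linear response theory. \emph{Nonlinearity} 23:909--922, 2010.

\bibitem{Fu} J.~Fu. Linear response for contracting on average iterated function systems. arXiv:2604.13111, 2026.

\bibitem{Ruelle} D.~Ruelle. Differentiation of SRB states for hyperbolic flows. \emph{Ergodic Theory Dynam. Systems} 28:613--631, 2008.

\bibitem{BL} O.~Butterley and C.~Liverani. Smooth Anosov flows: correlation spectra and stability. \emph{J. Mod. Dyn.} 1:301--322, 2007.

\bibitem{Kifer} Y.~Kifer. \emph{Random Perturbations of Dynamical Systems}. Birkh\"auser, 1988.

\bibitem{GL} S.~Gou\"ezel and C.~Liverani. Banach spaces adapted to Anosov systems. \emph{Ergodic Theory Dynam. Systems} 26:189--217, 2006.

\bibitem{DZ} S.~Dyatlov and M.~Zworski. Stochastic stability of Pollicott--Ruelle resonances. \emph{Nonlinearity} 28:3511--3533, 2015.

\bibitem{Mane} R.~Ma\~n\'e. Characterizations of AS diffeomorphisms. In \emph{Geometry and Topology}, Lecture Notes in Math. 597, pages 389--394. Springer, 1977.

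\bibitem{WHB} Q.~Wang, R.~Hu and P.~Blonigan. Least squares shadowing sensitivity analysis of chaotic limit cycle oscillations. \emph{J. Comput. Phys.} 267:210--224, 2014.

\bibitem{Ni} A.~Ni. Fast differentiation of hyperbolic chaos. arXiv:2009.00595, 2020.

\bibitem{CP} E.~A.~Carlen and \'E.~Pardoux. Differential calculus and integration by parts on Poisson space. In \emph{Stochastics, Algebra and Analysis in Classical and Quantum Dynamics}, pages 63--73. Kluwer, 1990.

\bibitem{BR} R.~Bowen and D.~Ruelle. The ergodic theory of Axiom A flows. \emph{Invent. Math.} 29:181--202, 1975.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, second edition. Wiley, 1971.

\bibitem{FW} M.~I.~Freidlin and A.~D.~Wentzell. \emph{Random Perturbations of Dynamical Systems}, third edition. Springer, 2012.

\end{thebibliography}

\end{document}
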